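\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newenvironment{proof}[1][Proof]{\par\addvspace{2mm}\noindent{\em #1.} }{\hfill$\Box$\par\addvspace{3mm}}

\begin{document}

\title{Monodromy and rationality of a quasismooth\\ weighted projective hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A quasihomogeneous polynomial of reduced degree $d$ in at least three variables with an isolated
singularity defines a hypersurface $X$ in a weighted projective space. We prove that $X$ is
rational as soon as one $d$-th root of unity is missing among the eigenvalues of the monodromy.
In particular, every quasismooth weighted hypersurface with the rational cohomology of a
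projective space is rational. There is no restriction on the dimension, the degree, or the shape
of the equation. We also treat quotients of $X$ by diagonal symmetry groups.
\end{abstract}

\section*{Introduction}

E.~Brieskorn \cite{Br} determined when the link of a singularity $x_1^{b_1}+\dots+x_n^{b_n}=0$ is
a homology sphere. In these cases the orbit space of the circle action on the link is a rational
variety. J.~Koll\'ar \cite[Section~5]{Ko} found further rational homology projective spaces
among the hypersurfaces $x_1^{a_1}x_2+\dots+x_n^{a_n}x_1=0$. They are rational as well, although
their canonical class can be ample. For surfaces he conjectured that a rational homology
projective plane with quotient singularities and simply connected smooth locus is always rational
\cite[Section~4]{Ko}. Without any assumption the statement is false, as the fake projective planes
show.

These results raise the question whether a quasismooth weighted hypersurface, of any dimension,
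can have the rational cohomology of a projective space without being rational. We show that it
cannot (Theorem~\ref{homology}). The cohomological condition says that $1$ is not an eigenvalue of
the monodromy. It turns out that the number $1$ plays no special role: if $X$ has degree $d$ and is
not rational, then the minimal polynomial of the monodromy is $t^d-1$ (Theorem~\ref{main}). A
version for quotients by diagonal groups is given in Theorem~\ref{quotient}. We do not obtain a
list of the weight systems for which an eigenvalue is missing.

The closest earlier rationality results concern special equations. Besides \cite{Br,Ko}, these
are the results of G.~Urz\'ua and J.~I.~Y\'a\~nez \cite{UY} on Koll\'ar's surfaces, of
M.~Chitayat \cite{Ch} on Pham--Brieskorn surfaces and other hypersurfaces of special degree, and of
L.~Esser \cite{Es} on equations with as many monomials as variables. On the combinatorial side, the
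vanishing of cohomology is related to the thin polytopes of \cite{BKN,Ku}.

The proof has three steps. We first write the traces of the powers of the monodromy as sums over
lattice points with non-negative coefficients. This is a variant of a formula of A.~Stapledon
\cite{Sp}, see also \cite{LPS}. A missing eigenvalue then forces a product of functions $1-\chi$,
where the $\chi$ are characters, to vanish on a coset of a finite abelian group. We extract a
relation between the characters from this, by a device known from the work of J.~E.~Olson
\cite{Ol} and B.~Szegedy \cite{Sz}. Finally, we show that this relation defines a second grading
which takes only two consecutive values on the monomials of the equation.

\section{Main results}\label{results}

Let $n\geq 3$ and let $q_1,\dots,q_n$ be positive integers with greatest common divisor $1$. Let
$f\in\CC[x_1,\dots,x_n]$ be quasihomogeneous of degree $d$ for these weights, and assume that the
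critical locus of $f$ is $\{0\}$. Then
$$X=\{f=0\}\subset\PP(q_1,\dots,q_n)$$
is a {\em quasismooth hypersurface} of dimension $n-2$. It need not be well formed. We have
excluded equations with a linear term, for which $X$ is a weighted projective space. The polynomial
$f$ is irreducible, because the common zeros of two factors would be critical points.

Let $F=f^{-1}(1)$ be the Milnor fibre. Its only non-zero reduced cohomology group with complex
coefficients is $H:=H^{n-1}(F,\CC)$. The dimension of $H$ is the Milnor number
$\mu(f)=\prod_i(d/q_i-1)$, see \cite{Mi,MO}. We write ${\bf e}(t)=\exp(2\pi\sqrt{-1}\,t)$. The
monodromy operator on $H$ is induced by the diagonal matrix
$$h={\rm diag}\bigl({\bf e}(q_1/d),\dots,{\bf e}(q_n/d)\bigr)$$
of order $d$. Its eigenvalues are therefore $d$-th roots of unity.

\begin{theorem}\label{main}
If some $d$-th root of unity is not an eigenvalue of the monodromy operator of $f$, then $X$ is a
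rational variety.
\end{theorem}

Theorem~\ref{main} is proved in Section~\ref{grading}. It implies that $d\leq\mu(f)$ whenever $X$
is not rational.

Let $L$ be the link of the singularity $f^{-1}(0)$. By the Wang sequence \cite[\S 8]{Mi}, $L$ is a
rational homology sphere if and only if $1$ is not an eigenvalue of the monodromy. The circle acts
on $L$ with finite stabilizers and with quotient $X$. By the Gysin sequence, $L$ is a rational
homology sphere if and only if $H^*(X,\QQ)\cong H^*(\PP^{n-2},\QQ)$. Thus Theorem~\ref{main}
contains the following statement.

\begin{theorem}\label{homology}
A quasismooth weighted projective hypersurface with the rational cohomology of a projective space
is rational. In other words, if $L$ is a rational homology sphere, for instance a homotopy sphere,
then $L/S^1$ is a rational variety.
\end{theorem}

\section{Lattice points and monodromy}\label{lattice}

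The aim of this section is a criterion for a character to occur in $H$.

With a view to Section~\ref{general}, we fix a finite group $G$ of diagonal matrices which contains
$h$ and leaves $f$ invariant. For Theorem~\ref{main} only $G=\langle h\rangle$ is needed. For
$\gamma={\rm diag}(\gamma_1,\dots,\gamma_n)\in G$ and $m\in\ZZ^n$ we put
$\gamma^m=\prod_i\gamma_i^{m_i}$. We use the notation
\begin{align*}
[n]&:=\{1,\dots,n\},\qquad w_i:=q_i/d,\qquad w(m):=\textstyle\sum_i w_im_i,\\
M&:=\{m\in\ZZ^n \mid \gamma^m=1 \mbox{ for all }\gamma\in G\},\\
A&:=\{m\in M \mid m_i\geq 0\mbox{ for all }i,\ w(m)=1\}.
\end{align*}
So $A$ is the set of exponents of the $G$-invariant monomials of degree $d$. For $J\subset[n]$ we
denote by $f^J$ the restriction of $f$ to the coordinate subspace $\CC^J$, and we set
$\mu(f^\emptyset)=1$.

The next formula is classical, see \cite[\S 9]{Mi} and \cite{MO} for the powers of $h$.

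\begin{proposition}\label{trace}
Let $\gamma\in G$ and $J=\{i\mid\gamma_i=1\}$. Then $f^J$ has an isolated critical point, and the
trace of $\gamma$ on $H$ is
$$(-1)^{n-|J|}\mu(f^J)=(-1)^{n-|J|}\prod_{i\in J}(w_i^{-1}-1).$$
\end{proposition}

\begin{proof}
By invariance, the derivatives $\partial f/\partial x_k$ with $k\notin J$ vanish on $\CC^J$. So a
critical point of $f^J$ is a critical point of $f$. Since $\gamma$ has finite order, its Lefschetz
number on $F$ is the Euler characteristic of the fixed set $F\cap\CC^J$. This number is
$1+(-1)^{|J|-1}\mu(f^J)$.
\end{proof}

Let $\Sigma$ be a rational simplicial fan with support $\RR^n_{\geq0}$. For $I\subset[n]$ let
$\Sigma_I$ be the set of cones of dimension $|I|$ which lie in $\RR^I$. For a cone
$\sigma\in\Sigma$ define
$$\ell(\sigma):=\sum_{I\subset[n]}(-1)^{n-|I|}\,\#\{\tau\in\Sigma_I\mid\sigma\subset\tau\}.$$
The fan induces a triangulation of the standard simplex, and $\ell(\sigma)$ is the value at $1$ of
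the local $h$-polynomial of this triangulation relative to the face given by $\sigma$. This
polynomial has non-negative coefficients. For $\sigma=\{0\}$ this is a theorem of R.~P.~Stanley
\cite{St}. For the general case see \cite[Theorem~6.1]{KS} and also \cite{At}. We only need the
following consequence.

\begin{proposition}[Stanley, Athanasiadis, Katz, Stapledon]\label{localh}
One has $\ell(\sigma)\geq0$ for all $\sigma\in\Sigma$.
\end{proposition}

\begin{proposition}\label{occurs}
Let $v_1,\dots,v_n\in A$ be linearly independent and let $m=\sum_i\alpha_iv_i$ be a point of
$\ZZ^n$ with $0\leq\alpha_i<1$ for all $i$. If all coordinates of $m$ are positive, then the
character $\gamma\mapsto\gamma^m$ of $G$ occurs in $H$.
\end{proposition}

\begin{proof}
Let $N>d$ be a multiple of $|G|$, and let $g$ be a general linear combination of the monomials
$x^u$, $u\in A$, and $x_1^N,\dots,x_n^N$. Then $g$ is $G$-invariant, convenient, and
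non-degenerate with respect to its Newton boundary $\Gamma$. Its part of degree $d$ has an isolated
critical point, because this is an open condition which $f$ satisfies. For $J$ as in
Proposition~\ref{trace}, the germ $g^J$ is therefore semiquasihomogeneous with the same weights and
degree as $f^J$. Hence $\mu(g^J)=\mu(f^J)$ by \cite[\S 12]{AGV}.

The points $v_i$ lie on the facet of $\Gamma$ where $w=1$. Give them the height $0$, and give
general positive heights to the other exponents of $g$ on $\Gamma$. The resulting regular
subdivisions of the faces form a triangulation of $\Gamma$ with vertices in $M$, in which
$v_1,\dots,v_n$ span a simplex. Let $\Sigma$ be the fan over this triangulation. For the cone
$\sigma$ over a simplex with vertices $u_1,\dots,u_k$ put
$$\Pi(\sigma):=\ZZ^n\cap\sum_j[0,1)u_j,\qquad \Pi^\circ(\sigma):=\ZZ^n\cap\sum_j(0,1)u_j .$$
For the zero cone both sets are $\{0\}$. In this notation Kouchnirenko's formula \cite{Kou} reads
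$$\mu(g^J)=\sum_{I\subset J}(-1)^{|J|-|I|}\sum_{\tau\in\Sigma_I}\#\Pi(\tau).$$

Let $\gamma\in G$ and $J=\{i\mid\gamma_i=1\}$. For $\tau\in\Sigma_I$, the set $\Pi(\tau)$ is a
system of representatives for the quotient of $\ZZ^I$ by the subgroup generated by the vertices
belonging to $\tau$. The function $u\mapsto\gamma^u$ is a character of this quotient. It is trivial
exactly when $I\subset J$. So its sum over $\Pi(\tau)$ is $\#\Pi(\tau)$ if $I\subset J$, and $0$
otherwise. Moreover, $\Pi(\tau)$ is the disjoint union of the sets $\Pi^\circ(\sigma)$ for the
faces $\sigma$ of $\tau$. With Proposition~\ref{trace} we get
\begin{align*}
{\rm tr}(\gamma\,|\,H)
&=\sum_{I\subset[n]}(-1)^{n-|I|}\sum_{\tau\in\Sigma_I}\sum_{u\in\Pi(\tau)}\gamma^u\\
&=\sum_{\sigma\in\Sigma}\ell(\sigma)\sum_{u\in\Pi^\circ(\sigma)}\gamma^u .
\end{align*}
By Proposition~\ref{localh}, this is a sum of characters of $G$ with non-negative coefficients.

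The point $m$ lies in $\Pi^\circ(\sigma)$, where $\sigma$ is spanned by the $v_i$ with
$\alpha_i>0$. This cone is not contained in any $\RR^I$ with $I\neq[n]$. Hence $\ell(\sigma)$ is
the number of $n$-dimensional cones containing $\sigma$, which is positive.
\end{proof}

\section{The second grading}\label{grading}

Here we construct a birational projection of $X$ and prove Theorem~\ref{main}. We keep the group
$G$ of Section~\ref{lattice}.

Suppose first that $f$ has degree $1$ in some variable $x_i$. Then the function field of
$f^{-1}(0)$ is $\CC(x_k\mid k\neq i)$. The function field of $X/G$ is the subfield of invariants of
the diagonal actions of $\CC^*$ and $G$. It is generated by a lattice of Laurent monomials, so
$X/G$ is rational. From now on we may therefore assume:
\begin{equation}\label{nonlinear}
f \mbox{ has degree at least $2$ in each variable.}
\end{equation}
Then $w_i\leq\frac12$ for all $i$, and $f$ contains the monomial $x_i^2$ for each $i$ in the set
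$Q:=\{i\mid w_i=\frac12\}$.

\begin{proposition}\label{projection}
Let $\varphi:\QQ^n\to\QQ$ be a linear form which is not a multiple of $w$ and satisfies
$\varphi(M)\subset\ZZ$. If $\varphi(A)$ lies in an interval of length $r$, then there is a dominant
rational map from $X/G$ to $\PP^{n-2}$ of degree at most $r$.
\end{proposition}

\begin{proof}
The gradient of $f$ does not vanish identically on the $i$-th coordinate axis. So $f$ contains a
monomial $x_i^ax_k$, where $k=i$ is allowed. We have $a\geq2$ if $i\notin Q$, and we take $x_i^2$
if $i\in Q$. The exponents of these $n$ monomials form a strictly diagonally dominant matrix, so
they span $\QQ^n$. It follows that $\varphi$ is not constant on the exponents of $f$.

The dense torus $T$ of $\PP(q_1,\dots,q_n)/G$ has the character lattice $M\cap\ker w$. Choose a
basis of this lattice such that $\varphi$ is positive on the first vector and zero on the others.
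Let $s,y_1,\dots,y_{n-2}$ be the corresponding coordinates on $T$. Let $u$ be an exponent of $f$ on
which $\varphi$ is minimal. Then
$$x^{-u}f=f_0(y)+f_1(y)s+\dots+f_k(y)s^k,\qquad 1\leq k\leq r,$$
with Laurent polynomials $f_j$ and $f_0f_k\neq0$. The zero set of this function is the intersection
of the irreducible variety $X/G$ with $T$. Over a general point $y$ it has at least one and at most
$k$ points.
\end{proof}

We now choose a basis of $\QQ^n$ in $A$. It is described by a graph of the kind used in the
classification of quasihomogeneous singularities \cite{AGV,HK}. Let $e_1,\dots,e_n$ be the standard
basis of $\ZZ^n$.

\begin{proposition}\label{graph}
There are a map $\kappa:[n]\to[n]$ and positive integers $a_i$ such that the vectors
$v_i:=a_ie_i+e_{\kappa(i)}$ lie in $A$, are linearly independent, and have the following
properties.

{\rm (a)} If $i\in Q$, then $\kappa(i)=i$ and $a_i=1$.

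{\rm (b)} If $i\notin Q$, then $\kappa(i)\notin Q$ and $a_i\geq2$.

{\rm (c)} If $A$ contains a multiple of $e_i$, then $\kappa(i)=i$.
\end{proposition}

\begin{proof}
For $k\notin Q$ the degree of $\partial f/\partial x_k$ lies strictly between $d/2$ and $d$, so
this derivative vanishes on $\CC^Q$. Hence $f^Q$ is a non-degenerate quadratic form. The equations
$\partial f/\partial x_i=0$, $i\in Q$, can thus be solved uniquely for the $x_i$, $i\in Q$.
Substituting the solution into $f$, we obtain a $G$-invariant polynomial of degree $d$ in the other
variables, with an isolated critical point. For each $i\notin Q$ it contains a monomial
$x_i^{a}x_k$. Here $a\geq2$, because $w_i,w_k<\frac12$. We let $v_i$ be the multiple of $e_i$ in
$A$ if there is one, and the exponent of such a monomial otherwise. The $v_i$ are independent by
diagonal dominance.
\end{proof}

Define linear forms $\alpha_i:\QQ^n\to\QQ$ by $m=\sum_i\alpha_i(m)v_i$. Then
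\begin{equation}\label{coordinates}
m_j=a_j\alpha_j(m)+\sum_{\kappa(i)=j}\alpha_i(m).
\end{equation}
For $U\subset[n]$ we write $\alpha_U:=\sum_{i\in U}\alpha_i$. Note that $\alpha_{[n]}=w$.

Consider the directed graph on $[n]$ with the arrows $i\to\kappa(i)$. Each connected component
contains exactly one cycle $C$, possibly of length $1$. We define a subset $S\subset[n]$ by
treating each component according to one of the following rules.

(1) If the component is a single vertex, this vertex belongs to $S$.

(2) If the component has more than one vertex and $|C|\leq2$, we omit one vertex of $C$ and put all
other vertices into $S$.

(3) If $|C|\geq3$ and the component is larger than $C$, we choose $j\in C$ with a predecessor
outside $C$. We omit $j$ and its predecessor in $C$, and put all other vertices into $S$.

(4) If $|C|\geq3$ and the component equals $C$, we put exactly one vertex into $S$.

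\noindent Thus every cycle of length at least $3$ has two consecutive vertices outside $S$.
Moreover, $S=[n]$ if and only if $\kappa$ is the identity.

\begin{proposition}\label{relation}
Suppose that some character of $G$ does not occur in $H$. Then for every subset $V\subset S$ there
is a subset $U\subset S$ with $U\neq V$ such that $\alpha_U-\alpha_V$ takes integer values on $M$.
\end{proposition}

\begin{proof}
Let $m\in\ZZ^n$ be such that $\alpha_i(m)\notin\ZZ$ for all $i\in S$. Put
$m'=\sum_i\{\alpha_i(m)\}v_i$, where the braces denote the fractional part. We claim that all
coordinates of $m'$ are positive. In a component of type (1), (2), or (3), every vertex lies in $S$
or has a predecessor in $S$, so the claim follows from (\ref{coordinates}). In a component of type
(4), equation (\ref{coordinates}) shows that $\alpha_i(m)\notin\ZZ$ implies
$\alpha_{\kappa(i)}(m)\notin\ZZ$. Hence no $\alpha_i(m)$ with $i\in C$ is an integer, and the claim
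follows again. Since $m-m'\in M$, Proposition~\ref{occurs} shows that $\gamma\mapsto\gamma^m$
occurs in $H$.

Let $B$ be the finite group $\ZZ^n/\sum_i\ZZ v_i$. It has the characters
$\chi_i={\bf e}\circ\alpha_i$ and $\chi_U={\bf e}\circ\alpha_U$. Sending $m$ to
$\gamma\mapsto\gamma^m$ defines a surjection from $B$ onto the character group of $G$. Its kernel
$K$ is the image of $M$. Let $K'$ be the coset of $K$ lying over a character which does not occur
in $H$. By the previous paragraph, the function
$$\prod_{i\in S}(1-\chi_i)=\sum_{U\subset S}(-1)^{|U|}\chi_U$$
vanishes on $K'$. Multiply it by $\chi_V^{-1}$ and sum over $K'$. The term $U=V$ contributes
$\pm|K|$, so some other term must be non-zero as well. But the sum of a character over $K'$ is zero
unless the character is trivial on $K$.
\end{proof}

The next proposition is the place where the precise choice of $\kappa$ and $S$ matters. The set $A$
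is in general not contained in the simplex spanned by the $v_i$.

\begin{proposition}\label{bound}
For $U\subset S$ and $m\in A$ one has $-1<\alpha_U(m)<2$.
\end{proposition}

\begin{proof}
Put $\psi_j=2\alpha_U(e_j)-w_j$. For $m\in A$ we have $2\alpha_U(m)-1=\sum_jm_j\psi_j$ and
$\sum_jm_jw_j=1$. It is therefore enough to show that $|\psi_j|<3w_j$ for all $j$.

Let $\varepsilon_j=1$ for $j\in U$ and $\varepsilon_j=-1$ otherwise. Evaluating $w$ and
$2\alpha_U-w$ at $v_j$ gives
$$a_jw_j+w_{\kappa(j)}=1,\qquad a_j\psi_j+\psi_{\kappa(j)}=\varepsilon_j .$$
For $j\in Q$ we get $|\psi_j|=w_j$. The complement of $Q$ is stable under $\kappa$, and we consider
only indices in this complement from now on. We have
\begin{equation}\label{triangle}
a_j|\psi_j|\leq1+|\psi_{\kappa(j)}| .
\end{equation}
Put $\eta_j=|\psi_j|-3w_j$ and $\xi_j=|\psi_j|+3w_j-2$. Each of the two inequalities
\begin{equation}\label{two}
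a_j\eta_j\leq\xi_{\kappa(j)},\qquad a_j\xi_j\leq\eta_{\kappa(j)}-2(a_j-2)
\end{equation}
is a rearrangement of (\ref{triangle}). Let $c$ be the largest of all the numbers $\eta_j$ and
$\xi_j$. If $c$ were positive, then (\ref{two}) and $a_j\geq2$ would give $2c\leq c$. So all these
numbers are at most $0$.

It remains to exclude that $\eta_j=0$ for some $j$. By (\ref{two}), $\eta_i=0$ implies
$\xi_{\kappa(i)}=0$, and $\xi_i=0$ implies $\eta_{\kappa(i)}=0$ and $a_i=2$. In both cases
(\ref{triangle}) is an equality at $i$. Following the arrows from $j$, we find that
(\ref{triangle}) is an equality at every vertex of the cycle $C$ of the component, and that $a_i=2$
for some $i\in C$.

The equalities show that $\psi_i\neq0$ for $i\in C$, that $\psi_i$ has the sign $\varepsilon_i$,
and that $\psi_{\kappa(i)}$ has the sign $-\varepsilon_i$. So the signs $\varepsilon_i$ alternate
along $C$. This is impossible for $|C|=1$. It is also impossible for $|C|\geq3$, since two
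consecutive vertices lie outside $S$. Hence $C=\{i,k\}$ with $a_i=2$. But then
$$2v_k-v_i=(2a_k-1)e_k$$
belongs to $A$, which contradicts Proposition~\ref{graph}(c).
\end{proof}

Let us call a subset $U\subset S$ {\em splitting} if $U\neq\emptyset$, $U\neq[n]$, and
$\alpha_U(M)\subset\ZZ$.

\begin{proposition}\label{splitting}
If there is a splitting subset, then $X/G$ is rational.
\end{proposition}

\begin{proof}
Let $U$ be splitting. The form $\alpha_U$ takes both values $0$ and $1$ on the $v_i$, so it is not
a multiple of $w$. By Proposition~\ref{bound}, $\alpha_U(A)=\{0,1\}$. Now apply
Proposition~\ref{projection} with $r=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G=\langle h\rangle$. This group acts trivially on $X$, and by hypothesis one of its characters
does not occur in $H$. We may assume (\ref{nonlinear}). By Proposition~\ref{splitting} we may also
assume that there is no splitting subset.

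(a) Proposition~\ref{relation} with $V=\emptyset$ gives a non-empty $U\subset S$ with
$\alpha_U(M)\subset\ZZ$. As $U$ is not splitting, $U=S=[n]$. So $\kappa$ is the identity, and
$v_i=b_ie_i$ with $b_i=d/q_i$. In the notation of the proof of Proposition~\ref{relation} we have
$B=\bigoplus_i\ZZ/b_i\ZZ$ and $\chi_i(m)={\bf e}(m_i/b_i)$. The subgroup $K$ is the kernel of
$\chi:=\chi_1\cdots\chi_n$. Hence a character of $B$ is trivial on $K$ if and only if it is a power
of $\chi$.

(b) Fix $i$ and apply Proposition~\ref{relation} with $V=\{i\}$. We obtain $U\neq\{i\}$ and an
integer $t$ with $\chi_U\chi_i^{-1}=\chi^t$. If $i\in U$, then $U\setminus\{i\}$ would be
splitting. So $i\notin U$, and
$$t\equiv-1 \bmod b_i,\qquad t\equiv1\bmod b_j\ \ (j\in U),\qquad
t\equiv0\bmod b_k\ \ (k\notin U\cup\{i\}).$$
It follows that $\chi^{t^2}=\chi_{U\cup\{i\}}$. Since $U\cup\{i\}$ is not splitting, it equals
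$[n]$. The congruences now show that $\gcd(b_i,b_j)$ divides $2$ for all $j\neq i$. This holds for
every $i$.

(c) If some $b_i$ were odd, it would be prime to all other $b_j$. By the Chinese remainder theorem
$\chi_i$ would be a power of $\chi$, and $\{i\}$ would be splitting. Therefore $b_i=2c_i$ with
pairwise coprime integers $c_i$. As the weights have no common divisor, we get $d=2c_1\cdots c_n$
and $q_i=\prod_{j\neq i}c_j$. Consequently every Laurent monomial of degree $0$ or $d$ is a Laurent
monomial in the $z_i:=x_i^{c_i}$, and $f$ is a quadratic form in $z_1,\dots,z_n$. Thus $X$ is
birational to an irreducible quadric in $\PP^{n-1}$, which is rational.
\end{proof}

\section{Generalizations to quotients}\label{general}

We return to an arbitrary finite diagonal group $G$ which contains $h$ and preserves $f$. The
quotients $X/G$ are quasismooth hypersurfaces in fake weighted projective spaces. We say that
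$(f,G)$ is of {\em Brieskorn type} if each variable has a $G$-invariant power of degree $d$.

\begin{theorem}\label{quotient}
Suppose that some character of $G$ does not occur in $H$.

{\rm (A)} If $(f,G)$ is not of Brieskorn type, then $X/G$ is rational.

{\rm (B)} If $(f,G)$ is of Brieskorn type, then there is a dominant rational map from $X/G$ to
$\PP^{n-2}$ of degree at most $2$.
\end{theorem}

\begin{proof}
We may assume (\ref{nonlinear}). In case (A), $\kappa$ is not the identity, so $S\neq[n]$. Then
Proposition~\ref{relation} with $V=\emptyset$ yields a splitting subset, and
Proposition~\ref{splitting} applies.

In case (B), $S=[n]$ and every $v_i$ is a multiple of $e_i$. The forms $\alpha_i$ are thus
non-negative on $A$, with sum $1$. Proposition~\ref{relation} with $V=\{1\}$ gives $U\neq\{1\}$
such that $\varphi=\alpha_U-\alpha_1$ is integral on $M$. We have $\varphi(A)\subset[-1,1]$. The
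form $\varphi$ is non-zero, $\varphi(v_1)\leq0$, and $\varphi(v_j)\geq0$ for $j\neq1$. So it is not
a multiple of $w$, and Proposition~\ref{projection} applies with $r=2$.
\end{proof}

The $G$-invariant part of $H$ is isomorphic to the primitive middle cohomology of $X/G$. Hence
Theorem~\ref{quotient} applies whenever $X/G$ is a rational homology projective space. For
$G=\langle h\rangle$ we have seen that the variety is rational in case (B) too. For larger groups
we leave this open.

\addvspace{3mm}

\noindent{\bf Example 1} Let $n$ be odd and $f=x_1^{a_1}x_2+\dots+x_n^{a_n}x_1$ with all
$a_i\geq2$. Assume that $d=a_1\cdots a_n+1$. These are the rational homology projective spaces of
\cite{Ko}. A prime dividing $d$ and one weight would divide all weights, so each $q_i$ is prime to
$d$. By Proposition~\ref{trace}, the trace of $h^k$ is $-1$ for $0<k<d$, and
$\mu(f)=a_1\cdots a_n=d-1$. The characteristic polynomial of the monodromy is therefore
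$(t^d-1)/(t-1)$, and exactly one root of unity is missing. Here $M=\sum_i\ZZ v_i$, and $S$ consists
of one vertex and is itself splitting.

\addvspace{3mm}

\noindent{\bf Example 2} For the conic $x_1^2+x_2^2+x_3^2=0$ the only eigenvalue is $-1$, but there
is no splitting subset. So the quadrics in step (c) of the proof of Theorem~\ref{main} do occur.
For a smooth cubic surface the characteristic polynomial is $(t-1)(t^3-1)^5$. This surface is
rational although no cube root of unity is missing, so the converse of Theorem~\ref{main} does not
hold.

\end{document}
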